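# MAHLER MEASURE OF ALEXANDER POLYNOMIALS UNDER ARBITRARY DEHN SURGERY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** Perform Dehn surgery, with arbitrary coefficients, on any proper sublink of a link $l$ in a homology 3-sphere. We determine how the Mahler measure of the Alexander polynomial behaves as the slopes go to infinity, with no assumption on linking numbers. If no nonzero homology class becomes torsion infinitely often, then the Mahler measures of the ordinary, higher and twisted Alexander polynomials converge to those of $l$. For a hyperbolic link, twisted by the $n$-dimensional symmetric powers of the holonomy, this condition is also necessary, and the convergence is uniform in $n$ once a volume term is removed. The case $n=1$ contains a theorem of Silver and Williams, while the limit $n\to\infty$ is Thurston's theorem on volumes. For large $n$ we obtain a Neumann–Zagier formula for Mahler measure.

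## 1. Introduction

Let $G$ be a free abelian group of finite rank. The *Mahler measure* of $f\in\mathbf C[G]$ is
$$M(f)=\exp\int\log|f(\chi)|\,d\chi,$$
the integral being taken over the torus of unitary characters of $G$, and $M(0)=0$. It is multiplicative, so it extends to quotients of polynomials. On polynomials supported in a fixed finite set it is a continuous function of the coefficients [Boy98].

Let $X$ be a compact connected oriented 3-manifold whose boundary is a nonempty union of tori. Put $G=H_1X/\text{torsion}$, and write $[g]$ for the class in $G$ of $g\in\pi_1X$. A spine of $X$ gives a presentation of $\pi_1X$ with $N+1$ generators and $N$ relators. Let $A=A(X)$ be its matrix of Fox derivatives. The *$k$th Alexander polynomial* $\Delta_k(X)\in\mathbf Z[G]$ is the greatest common divisor of the minors of $A$ of size $N-k$. For the exterior of a link $l$ we write $\Delta_l$ for $\Delta_0$.

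Given $\rho:\pi_1X\to SL_n\mathbf C$, apply $g\mapsto[g]\rho(g)$ to $A$ and delete the block column of a generator $x$ with $[x]\neq1$, obtaining $A_x$. The *twisted Alexander polynomial* is
$$\tau(X,\rho)=\frac{\det A_x}{\det([x]\rho(x)-I)} .$$
It is a Reidemeister torsion, and its Mahler measure does not depend on the choices made [Wad94], [Tur02]. For the trivial 1-dimensional representation, $M(\tau)=M(\Delta_0)$.

Silver and Williams [SW04, Theorem 2.2] considered the link $l(q)$ obtained by $1/q$ surgery on one component of $l$. They proved that $M(\Delta_{l(q)})\to M(\Delta_l)$ if that component has nonzero linking number with another. They treated the case of zero linking numbers separately, and later studied representations with finite image [SW12]. Champanerkar and Kofman [CK05] found an analogue for Jones polynomials. The analytic tool is the Boyd–Lawton theorem [Law83], which has since been made quantitative and extended to subtori of any dimension [Con12], [DH24], [BGMP24].

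Silver and Williams noticed that their theorem resembles Thurston's theorem on volumes of Dehn fillings, and they asked whether Mahler measure and volume are related [SW04, Remarks 2.3, Question 5.9]. Thurston's theorem allows any number of cusps and all slopes. It comes with a strict inequality and with the asymptotic formula of Neumann and Zagier. We prove counterparts of these statements for Mahler measure, and place the two convergence theorems in a single family.

For hyperbolic links we build on Müller [Mül12], Menal-Ferrer and Porti [MP14], Park [Par19], [Par17], and Bénard, Dubois, Heusener and Porti [BDHP22]. The last authors showed, for a fixed manifold, that Mahler measures twisted by symmetric powers of the holonomy grow like $\exp(n^2\operatorname{vol}/4\pi)$. They assume that each cusp has cyclic image in the chosen abelian quotient, which fails for $H_1$ of a link exterior as soon as a linking number is nonzero.

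## 2. Simultaneous surgery and limits of Mahler measures

Let $l=l_1\cup\dots\cup l_d$ be an oriented link in a homology 3-sphere, with exterior $E$, meridians $m_i$ and longitudes $\lambda_i$. The meridians form a basis of $H_1E=\mathbf Z^d$. Fix $r$ with $1\le r<d$.

**Definition 2.1.** A *surgery* is a tuple $\sigma=(p_i/q_i)_{r<i\le d}$ of fractions in lowest terms. Let $E(\sigma)$ be the result of filling $E$ along the slopes $p_im_i+q_i\lambda_i$. It is the exterior of an $r$-component link $l(\sigma)$. Put
$$G_\sigma=H_1E(\sigma)/\text{torsion},\qquad K_\sigma=\ker(\mathbf Z^d\to G_\sigma),\qquad \langle\sigma\rangle=\inf\{|w|:0\ne w\in K_\sigma\}.$$
A sequence $\sigma_j$ *diverges* if $|p_i|+|q_i|\to\infty$ for every $i>r$. It is *nonresonant* if, in addition, $\langle\sigma_j\rangle\to\infty$.

**Theorem 2.2.** *Let $\sigma_j$ be nonresonant.*

(1) *For every $k\ge0$,* $\ \lim M(\Delta_k(E(\sigma_j)))=M(\Delta_k(E))$.

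(2) *If $\rho_j:\pi_1E(\sigma_j)\to SL_n\mathbf C$ are representations whose pullbacks to $\pi_1E$ converge to $\rho$, then* $\ \lim M(\tau(E(\sigma_j),\rho_j))=M(\tau(E,\rho))$.

The *linking vector* of $l_i$, for $i>r$, is $(\operatorname{Lk}(l_i,l_1),\dots,\operatorname{Lk}(l_i,l_r))$.

**Proposition 2.3.** *If the linking vectors are linearly independent, then $\langle\sigma\rangle$ lies between two positive constant multiples of $\min_i(|p_i|+|q_i|)$, so every divergent sequence is nonresonant. If they are dependent, then some divergent sequence is resonant.*

The theorem of Silver and Williams is thus the case $r=d-1$, $p_d=1$, $k=0$ of Theorem 2.2(1).

Resonant sequences can be described as well. Say that $\sigma_j$ has *limit subgroup* $K$ if each element of $K$ lies in all but finitely many $K_{\sigma_j}$, and each other element of $\mathbf Z^d$ lies in only finitely many. By a diagonal argument, every sequence has a subsequence with a limit subgroup. Put $J=\{i>r: m_i,\lambda_i\in K\}$.

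**Theorem 2.4.** *Let $\sigma_j$ be any divergent sequence with limit subgroup $K$. There is a polynomial $F$ with coefficients in $\mathbf Z[\mathbf Z^d/K]$, depending only on $l$, $r$ and $K$, and homogeneous of degree one in each pair of variables $(p_i,q_i)$, $i\in J$, such that*
$$M(\Delta_{l(\sigma_j)})=(1+o(1))\,M(F(\sigma_j)).$$
*If $J$ is empty, then $M(\Delta_{l(\sigma_j)})$ converges to the Mahler measure of the image of $\Delta_l$ in $\mathbf Z[\mathbf Z^d/K]$.*

The proof exhibits $F$ as a determinant.

Now suppose that the interior of $X$ is hyperbolic of finite volume. Choose a lift $\eta:\pi_1X\to SL_2\mathbf C$ of the holonomy, and put
$$\eta_n=\operatorname{Sym}^{n-1}\eta,\qquad M_n(X)=M(\tau(X,\eta_n)),\qquad \beta_n=\frac{3n^2-1}{12\pi}.$$
Thus $M_1(E)=M(\Delta_l)$. A change of lift only changes signs of variables in $\tau(E,\eta_n)$, so $M_n(E)$ does not depend on the lift. For $E(\sigma)$ any lift may be used below. For $n\ge2$ we have $M_n(E)\neq0$, since $\tau(E,\eta_n)$ has a nonzero one-variable specialization [BDHP22, §§1–2].

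The *normalized length* $L(\omega)$ of a slope is its length on a cusp torus scaled to have area 1. Let $L_i$ be the normalized lengths of the slopes of $\sigma$, and let $L=\min L_i$. If $l$ is hyperbolic and $L$ is large, then $E(\sigma)$ is hyperbolic, and by [Thu78] and [NZ85]
$$\operatorname{vol}E(\sigma)-\operatorname{vol}E=-\pi^2\sum_i L_i^{-2}+O(L^{-4}).\tag{2.1}$$
Define
$$D_n(\sigma)=\log M_n(E(\sigma))-\log M_n(E)-\beta_n\big(\operatorname{vol}E(\sigma)-\operatorname{vol}E\big).$$

**Theorem 2.5.** *Let $l$ be hyperbolic and let $\sigma_j$ diverge. The following are equivalent.*

(a) *The sequence $\sigma_j$ is nonresonant.*

(b) *$M_n(E(\sigma_j))\to M_n(E)$ for every $n\ge1$.*

(c) *$\sup_{n\ge1}|D_n(\sigma_j)|\to0$, where $n=1$ is omitted if $\Delta_l=0$.*

**Theorem 2.6.** *Let $l$ be hyperbolic. There are constants $C$ and $n_0$, depending only on $l$, such that*
$$|D_n(\sigma)|\le C\langle\sigma\rangle^{-2}\qquad\text{whenever } n\ge n_0 \text{ and } L,\langle\sigma\rangle\ge C.$$
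*If the linking vectors are independent, then, uniformly for $n\ge n_0$,*
$$\log M_n(E(\sigma))=\log M_n(E)-\frac{\pi(3n^2-1)}{12}\sum_iL_i^{-2}+O(L^{-2}+n^2L^{-4}).$$
*In that case there is $n_1$ such that $M_n(E(\sigma))<M_n(E)$ whenever $n\ge n_1$ and $L\ge n_1$.*

**Remarks 2.7.** 1. Put $V_n=\beta_n^{-1}\log M_n$. By Proposition 4.2 below, $V_n$ tends to $V_\infty=\operatorname{vol}$. If $\Delta_l\ne0$, Theorem 2.5 shows that $V_n(E(\sigma_j))\to V_n(E)$ uniformly for $1\le n\le\infty$ along nonresonant sequences. The two ends of this range are the theorems of Silver–Williams and of Thurston. Formula (2.1) is an ingredient of our proof and is not reproved here.

2. Theorem 2.2(1) has content even when $\Delta_l=0$. The Mahler measure of the first nonzero $\Delta_k$ governs the growth of homology torsion in abelian covers [Le14].

## 3. Proofs of Theorem 2.2, Proposition 2.3 and Theorem 2.4

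We need the Boyd–Lawton theorem with uniformity in the coefficients. Explicit versions are in [DH24] and [BGMP24], but the qualitative form has a short proof.

**Lemma 3.1.** *Let $S$ be a finite subset of a free abelian group $H$ of finite rank, equipped with a norm, and let $\epsilon>0$. There is $R$ with the following property. If $H/K$ is torsion-free and $K$ has no nonzero element of norm at most $R$, then every $f$ supported in $S$ has image $f_K\in\mathbf C[H/K]$ satisfying*
$$e^{-\epsilon}M(f)\le M(f_K)\le e^{\epsilon}M(f).$$

**Proof.** Assume that $s=|S|\ge2$ and that the largest coefficient of $f$ has modulus 1. If $R>\operatorname{diam}S$, then $f_K$ and $f$ have the same coefficients.

By [Dob17], a one-variable polynomial with at most $s$ terms, normalized in this way, has modulus at most $y<1$ on a set of measure at most $C_sy^{1/(s-1)}$. The same bound holds in several variables: restrict to the cosets of a circle subgroup that separates the exponents. So replacing $|f|$ by $\max(|f|,y)$ changes both $\log M(f)$ and $\log M(f_K)$ by $O_s(y^{1/(s-1)})$.

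Fix $y$ small. The functions $\log\max(|f|,y)$ form a compact set of continuous functions, so they are uniformly close to their Fejér means of one fixed order. For $R$ large, such a mean has the same integral over the whole torus as over the subtorus that annihilates $K$. ∎

Build $E$ from collars of the tori to be filled by adding 1-handles and 2-handles. With $i$ running over $r<i\le d$, this gives
$$\pi_1E=\langle m_i,\lambda_i,x_0,\dots,x_g\mid [m_i,\lambda_i],\,R_1,\dots,R_N\rangle,\qquad N=g+d-r.$$
After a stabilization, $x_0$ may represent any prescribed element. Replacing the collars by solid tori with cores $c_i$ gives
$$\pi_1E(\sigma)=\langle c_i,x_0,\dots,x_g\mid R_1,\dots,R_N\rangle,\qquad m_i=c_i^{q_i},\quad\lambda_i=c_i^{-p_i}.$$
Write $R$ for the column of relators. The chain rule yields
$$\frac{\partial R}{\partial c_i}(c_i-1)=\frac{\partial R}{\partial m_i}(m_i-1)+\frac{\partial R}{\partial\lambda_i}(\lambda_i-1).\tag{3.1}$$
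Let $B$ be the $N\times(N+1)$ matrix whose columns are the $\partial R/\partial x_k$ and the right sides of (3.1). It does not depend on $\sigma$, and it arises in two ways.

(i) Multiplying the $c_i$-columns of $A(E(\sigma))$ by $c_i-1$ gives the image of $B$.

(ii) In $A(E)$, replace each $m_i$-column by itself times $m_i-1$ plus the $\lambda_i$-column times $\lambda_i-1$. The row of $[m_i,\lambda_i]$ then has the single nonzero entry $m_i-1$, in the $\lambda_i$-column. Deleting these rows and columns leaves $B$.

By (ii), $\det A_{x_0}(E)=\pm\det B_{x_0}$. If the $[c_i]$ and $[x_0]$ are nontrivial in $G_\sigma$, then (i) gives the usual surgery formula, up to a sign and a monomial:
$$\tau(E(\sigma),\rho)\prod_i\det([c_i]\rho(c_i)-I)=\tau(E,\rho)_{K_\sigma}.\tag{3.2}$$

**Proof of Theorem 2.2.** Take $x_0=m_1$. For large $j$ no meridian lies in $K_{\sigma_j}$, so (3.2) applies.

(2) The numerator and denominator of $\tau(E,\rho_j)$ are supported in a fixed finite set, and their coefficients converge. By Lemma 3.1 and continuity, the Mahler measure of the right side of (3.2) tends to $M(\tau(E,\rho))$.

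The $i$th determinant on the left has Mahler measure $\prod\max(1,|\mu|)$, where $\mu$ runs over the eigenvalues of $\rho_j(c_i)$. The matrices $\rho_j(c_i)^{q_i}$ and $\rho_j(c_i)^{-p_i}$ converge in $SL_n\mathbf C$. Hence $\log|\mu|=O(1/(|p_i|+|q_i|))$, and this measure tends to 1.

(1) Invert the elements $[m_i]-1$ and $[c_i]-1$ of $\mathbf Z[G_\sigma]$, whose divisors all have Mahler measure 1. By (i) and (ii), the images of $A(E)$ and $A(E(\sigma))$ then present isomorphic modules.

Write the minors that define $\Delta_k(E)$ as $\Delta_k(E)f_a$, with $\gcd_a f_a=1$. (If they all vanish, both sides of (1) are zero for large $j$.) Then
$$M(\Delta_k(E(\sigma)))=M(\Delta_k(E)_{K_\sigma})\,M(h),\qquad h=\gcd_a\,(f_a)_{K_\sigma}.$$
By Lemma 3.1 it is enough to show that $M(h)=1$ when $\langle\sigma\rangle$ is large.

We use a theorem of Bombieri and Zannier [BMZ07], in the form given in the last section of [Le14]. It provides $R$ such that, if the kernel of a homomorphism $\mathbf Z^d\to\mathbf Z$ has no nonzero vector of norm at most $R$, then the gcd of the images of the $f_a$ is a product of cyclotomic polynomials.

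Suppose $\langle\sigma\rangle>R$. Choose surjections $\phi:G_\sigma\to\mathbf Z$ whose kernels eventually omit any given nonzero element. The composites $\mathbf Z^d\to G_\sigma\to\mathbf Z$ eventually satisfy the hypothesis. So $\phi(h)$ divides a product of cyclotomic polynomials, and $M(\phi(h))=1$. Lemma 3.1 gives $M(h)=1$. ∎

**Proof of Proposition 2.3.** The linking vectors are independent exactly when the classes $m_i,\lambda_i$ $(i>r)$ are independent in $\mathbf Z^d$.

Suppose that they are, and that they span a subgroup of index $e$ in its saturation. A nonzero $w\in K_\sigma$ equals $\sum a_i(p_im_i+q_i\lambda_i)$ with $a_i\in\mathbf Q$. The numbers $ea_ip_i$ and $ea_iq_i$ are integers, hence so is $ea_i$. Some $a_i$ is nonzero, which gives the lower bound for $|w|$. The classes of the slopes themselves give the upper bound.

Otherwise there are peripheral classes $y_i$ on the filled tori, not all zero, with sum zero in $\mathbf Z^d$. For each $i$ with $y_i\ne0$ choose a class $y_i'$ on the same torus, not parallel to $y_i$, in such a way that $w=\sum y_i'$ is nonzero in $\mathbf Z^d$. Let $\sigma_j$ use the slope of $y_i'+jy_i$ on these tori, and any divergent slopes on the others. The sequence diverges, and $w\in K_{\sigma_j}$ for all $j$. ∎

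**Proof of Theorem 2.4.** The group $K$ is finitely generated, so $K\subset K_{\sigma_j}$ for large $j$. The quotient $\mathbf Z^d/K$ is torsion-free and nonzero. Choose $x_0$ with class outside $K$.

For large $j$, the core $c_i$ is trivial in $G_{\sigma_j}$ exactly when $i\in J$. For such $i$ the chain rule shows that the $c_i$-column of $A(E(\sigma_j))$ is the image of
$$q_i\frac{\partial R}{\partial m_i}-p_i\frac{\partial R}{\partial\lambda_i}.$$
Put this column in place of the corresponding column of $B_{x_0}$ for each $i\in J$. Let $F$ be the determinant of the result over $\mathbf Z[\mathbf Z^d/K]$.

By (3.1), the image of $F(\sigma_j)$ in $\mathbf Z[G_{\sigma_j}]$ is $\pm\det A_{x_0}(E(\sigma_j))\prod_{i\notin J}([c_i]-1)$. This has Mahler measure $M(\Delta_{l(\sigma_j)})$. The polynomials $F(\sigma_j)$ are supported in a fixed finite set, so Lemma 3.1 applies to them and to the subgroups $K_{\sigma_j}/K$. This proves the first assertion. If $J$ is empty, then $F$ is the image of $([x_0]-1)\Delta_l$, up to a unit. ∎

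## 4. Mahler measure, volume and closed geodesics

In this section $X$ is any oriented cusped hyperbolic 3-manifold of finite volume, with a lift $\eta$ of its holonomy. The letter $C$ denotes constants depending only on $X$. We recall two facts about hyperbolic Dehn filling [Thu78], [NZ85], [BP92, Chapter E].

**(H1)** There is a holomorphic family $\eta_v$ of representations with $\eta_0=\eta$, having one parameter $v_T$ for each cusp $T$. For $\omega\in H_1T$, the eigenvalues of $\eta_v(\omega)$ are $e(\omega)\exp(\pm w_T(\omega)/2)$. Here $e(\omega)=\frac12\operatorname{tr}\eta(\omega)=\pm1$, and the homomorphism $w_T$ sends a fixed basis to $v_T$ and $v_T\theta_T(v)$. The function $\theta_T$ is holomorphic, and $\theta_T(0)$ is the modulus of the cusp. The $\theta_T$ and all traces are even in each parameter.

**(H2)** Let $X'$ be obtained by filling some cusps along slopes $\omega_T$ of normalized length at least $L$, with $L$ large. Its holonomy is $\pm\eta_v$ for some $v=O(1/L)$. At a filled cusp, $w_T(\omega_T)=2\pi i$ and the core is a geodesic of length $O(L^{-2})$. An unfilled cusp has modulus $\theta_T(v)$. For a fixed small $\delta$, the $\delta$-thick part of $X'$ converges to that of $X$ as $L\to\infty$. The thin part consists of cusps and of tubes of radius at least $\log L-C$ about the cores.

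From now on *geodesic* means primitive oriented closed geodesic. Let $z_\gamma$ be the eigenvalue of the holonomy of $\gamma$ with $|z_\gamma|=e^{-\ell(\gamma)/2}$, where $\ell$ is length. A geodesic of $X'$ is *ordinary* if it is not a core. The next lemma is a quantitative form of the convergence of length spectra used in [MP14] and [BDHP22].

**Lemma 4.1.** *There is $\varepsilon>0$ such that the following hold for large $L$.*

(a) *The geodesics of $X$, and the ordinary geodesics of $X'$, have length at least $\delta$. At most $Ce^{2t}$ of them have length at most $t$.*

(b) *Let $1\le t\le\varepsilon\log L$. Inclusion induces an injection $\gamma\mapsto\gamma'$ from the geodesics of $X$ of length at most $t+1$ to the ordinary geodesics of $X'$. Its image contains all those of length at most $t$. If $z_{\gamma'}$ is computed from $\eta_v$, then*
$$|z_{\gamma'}-z_\gamma|\le Ce^{C\ell(\gamma)}L^{-2}.$$

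(c) *The homology class of a geodesic $\gamma$ of $X$ has norm at most $Ce^{C\ell(\gamma)}$.*

**Proof.** Fix $o\in\mathbf H^3$ lying over the thick part. A geodesic as in (a) cannot stay inside a tube or a cusp, so it meets the thick part and has length at least $\delta$. The thick part has bounded diameter. Hence the geodesic is represented by a deck transformation whose axis passes within $C$ of $o$. Counting orbit points by volume gives (a).

Fix a finite generating set of $\pi_1X$ and a peripheral subgroup for each cusp. Give each generator weight 1, and each peripheral element $\omega$ weight $1+\log(1+|\omega|)$. Let $\|g\|$ be the least total weight of a product equal to $g$.

*Step 1. A deck transformation of $X'$ that moves $o$ a distance $s\le\frac12\log L$ is the image of some $g$ with $\|g\|\le C(1+s)$. For $X$ itself this holds for all $s$.*

Project the segment from $o$ to its translate into the manifold. It stays at distance at least 1 from the cores. It makes at most $s$ excursions of depth at least 1 into the thin part. Radial projection turns an excursion of length $b$ into a path of length at most $Cbe^b$ on the boundary torus, and this contributes weight $O(1+b)$. Each remaining arc stays within distance 1 of the thick part, and contributes $O(1+b)$ generators if its length is $b$.

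This proves Step 1. It also proves (c), since the homology class of $g$ has norm at most $Ce^{\|g\|}$.

*Step 2.* If $U\in SL_2\mathbf C$ is bounded and has eigenvalues $\pm\exp O(|v|)$, then the Cayley–Hamilton recursion gives $\|U^a\|\le C(1+|a|)e^{C|av|}$. Therefore $\|\eta_v(g)\|\le e^{C\|g\|}$ on a polydisc of radius $C^{-1}e^{-\|g\|}$. On half of this polydisc, Cauchy's estimates and the evenness of traces give
$$\|\eta_v(g)-\eta(g)\|\le Ce^{C\|g\|}|v|,\qquad|\operatorname{tr}\eta_v(g)-\operatorname{tr}\eta(g)|\le Ce^{C\|g\|}|v|^2.\tag{4.1}$$
Every element used below has weight $O(1+t)$. For $\varepsilon$ small, (4.1) applies to all of them, with right sides at most $L^{-1/2}$. Since $\eta$ is discrete and faithful, such an element dies in $\pi_1X'$ only if it is trivial.

*Step 3.* Represent $\gamma$ by an element $g$ whose axis passes within $C$ of $o$, so that $\|g\|\le C(1+\ell(\gamma))$. By (4.1) its image $g'$ is loxodromic and satisfies the estimate in (b). Its translation length and its displacement of $o$ differ from those of $g$ by $o(1)$. So the axis of $g'$ also passes within a bounded distance of $o$, and it does not cover a core.

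Suppose that $g'=h^a$. Then $h$ has the same axis, and its translation length $\ell(g')/a$ is at least $\delta$. Lift $h$ by Step 1. The relation $g=h^a$ has weight $O(1+t)$, so it holds in $\pi_1X$ by Step 2. Thus $g'$ is primitive.

Suppose that two such images are conjugate. Both axes pass near $o$, so the conjugating element can be chosen to move $o$ by at most $t+C$. This relation lifts in the same way, which proves injectivity.

Finally, Step 1 lifts an ordinary geodesic of length at most $t$ to an element of $\pi_1X$ of weight $O(1+t)$. This element is primitive, and by (4.1) it is loxodromic of length at most $t+1$. ∎

Let $G=H_1X/\text{torsion}$. The kernel of $H_1(\partial X;\mathbf Q)\to H_1(X;\mathbf Q)$ is isotropic, so no cusp $T$ has zero image in $G$. If $H_1T$ injects into $G$, put $\kappa_n(T)=0$. Otherwise the kernel is generated by a slope $\omega$, and we put
$$\kappa_n(T)=\begin{cases}-\pi/(6L(\omega)^2)&\text{if }e(\omega)^{n-1}=1,\\ \ \ \pi/(12L(\omega)^2)&\text{if }e(\omega)^{n-1}=-1.\end{cases}$$

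**Proposition 4.2.** *For $n\ge4$,*
$$\log M_n(X)=\beta_n\operatorname{vol}X+\sum_T\kappa_n(T)+\sum_{\gamma}\sum_{k\ge0}\log|1-z_\gamma^{\,n+1+2k}|,$$
*where $\gamma$ runs over the geodesics whose class in $G$ is trivial.*

**Proof.** For a unitary character $\chi$, let
$$P_n(X,\chi)=\sum_\gamma\sum_{k\ge0}\log|1-\chi(\gamma)z_\gamma^{\,n+1+2k}|,$$
summed over all geodesics. By the count in Lemma 4.1(a), the series converges absolutely for $n\ge4$.

*Step 1: closed manifolds.* Let $Y$ be closed and hyperbolic, of volume $V$. For $a\in\mathbf Z$ define
$$Z(s,a)=\prod_\gamma\prod_{i,j\ge0}\Big(1-\chi(\gamma)\,(z_\gamma/|z_\gamma|)^a\,|z_\gamma|^{2s+2}z_\gamma^{2i}\bar z_\gamma^{2j}\Big),$$
$$\mathcal R(s)=\prod_\gamma\det\big(I-\chi(\gamma)\eta_n(\gamma)e^{-s\ell(\gamma)}\big).$$
The first product converges for $\operatorname{Re}s>1$, and both extend meromorphically. We use two known results; see [BO95, Theorem 3.18], [Mül12, §§1, 3] and, for the twist by $\chi$, [BDHP22, §5].

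- For real $s$,
$$|Z(-s,-a)|=|Z(s,a)|\exp\Big(\frac V\pi\Big(\frac{a^2s}4-\frac{s^3}3\Big)\Big).$$
- The representation $\chi\otimes\eta_n$ is acyclic, and $|\mathcal R(0)|=|\tau(Y,\chi\otimes\eta_n)|^{-2}$. This is the theorem of Fried and Wotzke. Our torsion is the reciprocal of the one in those references.

The products telescope to give
$$\mathcal R(s)=\frac{Z(s+\frac{n+1}2,\,n-1)\;Z(s-\frac{n+1}2,\,1-n)}{Z(s+\frac{n-1}2,\,n+1)\;Z(s-\frac{n-1}2,\,-n-1)},\qquad \log\left|\frac{Z(\frac{n-1}2,\,n+1)}{Z(\frac{n+1}2,\,n-1)}\right|=P_n(Y,\chi).$$
Set $s=0$ and apply the functional equation. The values of $a^2s/4-s^3/3$ at $(s,a)=(\frac{n+1}2,n-1)$ and at $(\frac{n-1}2,n+1)$ differ by $-(3n^2-1)/6$. Hence
$$\log|\tau(Y,\chi\otimes\eta_n)|=\beta_nV+P_n(Y,\chi).\tag{4.2}$$
For trivial $\chi$ this is the absolute value of a formula of Park [Par19].

*Step 2: a function of the cusp.* Let $\psi\neq1$ be a unitary character of a lattice $\Lambda=\mathbf Z\omega_1+\mathbf Z\omega_2\subset\mathbf C$, with $\operatorname{Im}(\omega_2/\omega_1)>0$. Write $\psi(\omega_1)=e^{2\pi ia}$ with $0\le a<1$, and $\psi(\omega_2)=\zeta$. Put $Q^x=\exp(2\pi ix\,\omega_2/\omega_1)$ and $B_2(a)=a^2-a+\frac16$, and define
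$$g(\Lambda,\psi)=\log\Big|Q^{B_2(a)/2}\prod_{k\ge0}(1-\bar\zeta Q^{k+a})\prod_{k\ge1}(1-\zeta Q^{k-a})\Big|.$$
This is the logarithm of the modulus of a Siegel function. By Kronecker's second limit formula [Lan87, Chapter 20], it is independent of the basis. It is unchanged by rescaling $\Lambda$, and it is continuous in $(\Lambda,\psi)$.

*Step 3: passage to $X$.* We approximate by closed fillings, as in [MP14], [Par17] and [BDHP22]. Let $\chi$ be a character of $G$ of 2-power order. Assume that its restriction to each cusp has order at least 4, and that it is not a zero of the denominator of $\tau(X,\eta_n)$. Such characters are dense.

On $H_1T$ put $\psi_T=\chi e^{n-1}$, which has order $2^b\ge4$. Choose a basis $\alpha,\alpha'$ with $\psi_T(\alpha)=1$. For odd $n$ use the slopes $\omega_1=\alpha+2^bj\alpha'$. For even $n$ use $\omega_1=j\alpha+2^{b-1}\alpha'$ with $j$ odd. In both cases $\psi_T(\omega_1)=(-1)^{n-1}$.

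Fill every cusp in this way, obtaining a closed manifold $Y$. Since $\eta_v(\omega_1)=-e(\omega_1)I$, the representation $\chi\otimes\operatorname{Sym}^{n-1}\eta_v$ descends to $Y$. A lift of the holonomy of $Y$ pulls back to $\eta_v$ times a sign character. Absorbing that sign into $\chi$, we may apply (4.2).

Complete $\omega_1$ to a basis by a class $\omega_2$, representing the core, with $\operatorname{Re}w_T(\omega_2)<0$. Use the notation of Step 2 for the lattice $w_T(H_1T)$ and the character $\psi_T$. The core acts with eigenvalues $\zeta Q^k$, for $k=-\frac{n-1}2,\dots,\frac{n-1}2$. None of these is 1, because $\zeta\ne1$ when $n$ is odd.

By multiplicativity of torsion [Tur02], the torsion of $X$ is that of $Y$ times $\prod_k(1-\zeta Q^k)$ for each cusp. Combine this factor with the terms of $P_n(Y,\chi)$ that come from the two orientations of the core. The result is
$$\sum_{|k|\le\frac{n-1}2}\log|1-\zeta Q^k|+\sum_{k\ge\frac{n+1}2}\log|(1-\zeta Q^k)(1-\bar\zeta Q^k)|,\qquad k\in\tfrac{n-1}2+\mathbf Z.$$
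Since $|1-\zeta Q^{-k}|=|Q|^{-k}|1-\bar\zeta Q^k|$, this equals $g(w_T(H_1T),\psi_T)+O_n(|\log|Q||)$.

Let $j\to\infty$. Then $|Q|\to1$, and by (H1) the rescaled lattice tends to the cusp lattice $\Lambda_T$. The volume converges, as does the torsion of $X$. By Lemma 4.1(a),(b), the sum over ordinary geodesics tends to $P_n(X,\chi)$. Therefore
$$\log|\tau(X,\eta_n)(\chi)|=\beta_n\operatorname{vol}X+\sum_Tg(\Lambda_T,\psi_T)+P_n(X,\chi).$$
By continuity this holds for almost every character $\chi$ of $G$.

*Step 4: integration over $\chi$.* By Jensen's formula, a geodesic with nontrivial class in $G$ contributes zero. The mean of $g(\Lambda_T,\psi_T)$ over $\zeta$ is $-\pi B_2(a)/L(\omega_1)^2$.

If $H_1T$ injects into $G$, then $a$ is also uniformly distributed, and the mean vanishes. Otherwise let $\omega_1$ generate the kernel. Then $e^{2\pi ia}=e(\omega_1)^{n-1}$ is fixed, so $B_2(a)$ is $\frac16$ or $-\frac1{12}$. In every case the mean is $\kappa_n(T)$. ∎

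## 5. Proofs of Theorems 2.5 and 2.6

The chosen lift for $E(\sigma)$ pulls back to $\eta_v$, where $\eta$ is one of the finitely many lifts for $E$. These all give the same $M_n(E)$, so we may treat each of them separately.

**Proof of Theorem 2.6.** For $L$ large, the slopes have nonzero classes in $K_\sigma$, so $\langle\sigma\rangle\le CL$. Apply Proposition 4.2 to $E(\sigma)$ and to $E$. Then $D_n(\sigma)$ is the difference of the cusp terms plus the difference of the geodesic terms.

*Cusp terms.* A filled cusp has $\lambda_i\ne0$ in $\mathbf Z^d$, since otherwise $m_i\in K_\sigma$. It therefore contributes nothing for $E$.

At an unfilled cusp with $\lambda_i=0$, the kernel is generated by $\lambda_i$ in both manifolds. By evenness of $\theta_T$, its normalized length changes by $O(L^{-2})$.

An unfilled cusp with $\lambda_i\neq0$ contributes nothing for $E$. If it contributes for $E(\sigma)$, then its kernel slope is a nonzero element of $K_\sigma$. That slope has normalized length at least $\langle\sigma\rangle/C$.

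So the cusp terms differ by $O(\langle\sigma\rangle^{-2})$, uniformly in $n$.

*Geodesic terms.* No core is trivial in $G_\sigma$. Put $t=\varepsilon'\log\langle\sigma\rangle$. Take the constant $\varepsilon'$ so small that Lemma 4.1(b) applies and, by Lemma 4.1(c), geodesics of $E$ of length at most $t+1$ have classes of norm less than $\langle\sigma\rangle$. For such a geodesic, $\gamma'$ is trivial in $G_\sigma$ if and only if $\gamma$ is trivial in $H_1E$.

On the disc $|z|\le e^{-\delta/4}$, the function $\sum_k\log|1-z^{n+1+2k}|$ is $O(|z|^{n+1})$ and has gradient $O(n|z|^n)$. Also $|z_\gamma|,|z_{\gamma'}|\le e^{-\ell(\gamma)/4}$. Hence the matched geodesics contribute at most
$$CL^{-2}\sum_\gamma n\,e^{(C-n/4)\ell(\gamma)}.$$
By Lemma 4.1(a), this is $O(L^{-2})$ uniformly for large $n$.

The unmatched geodesics have length greater than $t$. They contribute at most
$$Ce^{-(n-5)t/2}\sum_\gamma e^{-3\ell(\gamma)},$$
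the sum being over the geodesics of both manifolds other than cores. This is $O(\langle\sigma\rangle^{-2})$ for $n\ge5+4/\varepsilon'$, and the first assertion follows.

If the linking vectors are independent, then $\langle\sigma\rangle\ge L/C$ by Proposition 2.3, and (2.1) gives the asymptotic formula. Its negative term has size at least $n^2L^{-2}/2$. This exceeds the error when $n$ and $L$ are both large. ∎

**Proof of Theorem 2.5.** Assume (a). Theorem 2.2(2) and (H2) give (b). With (2.1), they also give $D_n(\sigma_j)\to0$ for each fixed $n$. Theorem 2.6 handles all $n\ge n_0$ at once, so (c) holds.

Conversely, each of (b) and (c) implies that $M_n(E(\sigma_j))\to M_n(E)$ for all odd $n\ge5$. Suppose that $\sigma_j$ is resonant. Pass to a subsequence that has a limit subgroup $K\neq0$, and along which $z_{c_i}^2\to\zeta_i$ for each core. Since the cores shrink, $|\zeta_i|=1$.

The cusp terms depend only on the parity of $n$. So for $k\ge3$, Proposition 4.2 gives
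$$\log M_{2k-1}-\log M_{2k+1}+\frac{2k}\pi\operatorname{vol}=\sum_{\gamma\text{ trivial in }G}\log|1-z_\gamma^{2k}|.$$
Apply this to $E(\sigma_j)$ and let $j\to\infty$. The left side tends to its value for $E$. On the right, Lemma 4.1 shows that the ordinary geodesics give the sum over geodesics of $E$ with class in $K$. The cores that occur are those with $i\in J$. Subtracting the identity for $E$, we obtain
$$\sum_{[\gamma]\in K\setminus\{0\}}\log|1-z_\gamma^{2k}|+2\sum_{i\in J}\log|1-\zeta_i^k|=0\qquad\text{for all }k\ge3.\tag{5.1}$$

The first sum tends to 0 as $k\to\infty$. If $J\ne\emptyset$, Dirichlet's approximation theorem supplies $k\to\infty$ along which every $\zeta_i^k\to1$. This contradicts (5.1), so $J$ is empty.

The first sum has at least one term. To see this, take $g$ with class in $K\setminus\{0\}$ and a loxodromic $h$ in the commutator subgroup. Since $\operatorname{tr}\eta(g)\ne0$, the traces of $gh^a$, $a\in\mathbf Z$, are unbounded. So one of these elements is loxodromic. Its primitive root has class in $K\setminus\{0\}$, because $\mathbf Z^d/K$ is torsion-free.

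Let $\ell_0$ be the least length that occurs in the first sum, and let $N_0\ge1$ be the number of geodesics of that length. Choose $k\to\infty$ so that $(z_\gamma/|z_\gamma|)^{2k}\to1$ for each of them. The sum is then $-(N_0+o(1))e^{-k\ell_0}$, which is nonzero. This again contradicts (5.1). ∎

## 6. An example and a question

**Example 6.1.** Nonzero linking numbers do not suffice when two components are filled. The hyperbolic link $l=6^3_1$ has
$$\Delta_l=u_1+u_2+u_3-u_1u_2-u_1u_3-u_2u_3,\qquad M(\Delta_l)=1.38135\ldots$$
[SW04, Example 5.4]. After passing to the mirror image if necessary, all its linking numbers are $+1$. For integer surgery $(a,b)$ on $l_2\cup l_3$, the group $K_\sigma$ is the orthogonal complement of $(ab-1,\,1-b,\,1-a)$. Theorem 2.4 gives three different limits.

| Surgery | Limit subgroup | Image of $\Delta_l$ | $\lim M(\Delta_{l(\sigma_j)})$ |
|---|---|---|---|
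| $(j,\,j^2)$ | $0$ | $\Delta_l$ | $1.38135\ldots$ |
| $(j,\,j)$ | $\langle m_2-m_3\rangle$ | $u_1(1-2u)+u(2-u)$ | $2$ |
| $(1+j,\,1-j)$ | $\langle m_2+m_3\rangle$ | $(1-u_1)(u-1+u^{-1})$ | $1$ |

The value 2 follows from Jensen's formula, since $|1-2u|=|2-u|$ on the unit circle. The volumes converge to $\operatorname{vol}E$ along all three sequences.

Our proof of the strict inequality in Theorem 2.6 requires $n$ to be large in terms of $l$. We have not settled the remaining values.

**Question 6.2.** Let $l$ be hyperbolic, with independent linking vectors. Is $M_n(E(\sigma))<M_n(E)$ for every $n\ge2$ once the slopes are long enough?
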